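\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def \Z {\mathbb Z}
\def \Q {\mathbb Q}
\def \X {\mathcal{X}}
\def \ep {\epsilon}
\def \zero {\mathbf 0}

\begin{document}

\title[Mixing, proximal topological models]{Mixing, proximal topological models for ergodic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05, 37A05}
\keywords{topological model, mixing, proximal, minimal point}

\begin{abstract}
A short proof is given of the theorem of Lian, Shao and Ye that a non-periodic ergodic system admits fully supported, topologically weakly mixing models of two kinds: non-minimal ones with dense minimal points, and proximal ones. A single construction gives both. It also shows that the two topological systems can be taken strongly mixing, and can be chosen once for all ergodic systems.
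\end{abstract}

\maketitle

\section{Introduction}

By a {\em measurable system} $(X,\X,\mu,T)$ we mean an invertible measure preserving map $T$ of a Lebesgue probability space, and by a {\em topological system} $(Y,S)$ a homeomorphism $S$ of a compact metric space. If $\nu$ is an $S$-invariant Borel probability measure and $(Y,\nu,S)$ is isomorphic to $(X,\X,\mu,T)$, then $(Y,\nu,S)$ is called a {\em topological model} of $(X,\X,\mu,T)$. The model has {\em full support} if $\nu$ is positive on all non-empty open subsets of $Y$.

\medskip

Jewett \cite{Jewett} and Krieger \cite{Krieger} proved that non-periodic ergodic systems have strictly ergodic models, and Lehrer \cite{Lehrer} added topological mixing. Weiss \cite{Weiss89} found one minimal system that carries models of all of them; see also \cite{Zucker}. Non-minimal models were studied by Lian, Shao and Ye \cite[Theorem 1.1]{LSY}. For each non-periodic ergodic system they built two topologically weakly mixing models with full support. The first is not minimal and its minimal points are dense. The second has only one minimal point, which is fixed.

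We give a short proof of their theorem, in the following stronger form. Here $\sigma$ is the shift on $\Omega=[0,1]^\Z$ and $\zero$ is the zero sequence.

\begin{thm}\label{main}
\begin{enumerate}
\item The system $(\Omega,\sigma)$ is non-minimal and topologically mixing, and its periodic points are dense. Every non-periodic ergodic system has a model $(\Omega,\nu,\sigma)$ with full support.
\item There is a topologically mixing subshift $Y\subset\Omega$ whose only minimal point is the fixed point $\zero$, such that every non-periodic ergodic system has a model $(Y,\nu,\sigma)$ with full support.
\end{enumerate}
\end{thm}

Since mixing implies weak mixing and periodic points are minimal, this contains both parts of \cite[Theorem 1.1]{LSY}. The system $Y$ is proximal: the orbit closure of any pair of points contains a minimal subset of $Y\times Y$, and this can only be $\{(\zero,\zero)\}$.

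\medskip

The proof in \cite{LSY} perturbs a sequence of finite partitions and takes an inverse limit. For the proximal model it also needs nested towers with relatively prime heights, and a final quotient. Two choices remove all of these steps. First, we code a point by its own orbit, viewed as a sequence of irrational numbers, and overwrite parts of it with rational words. One surviving coordinate determines the point, so the coding is injective. Second, we write down the target space in advance and check its topological properties without any measure. It then suffices to make each of countably many words appear with positive probability, and the towers used for different words need not be related to each other.

\medskip

Several ingredients come from earlier work. Copying names on towers is classical. Ruling out minimal points by making long runs of one symbol occur with bounded gaps is the idea of \cite[Section 5]{LSY}. Donoso and Shao \cite{DS} construct models in $[0,1]^\Z$ by repeatedly modifying a function on towers; they also put zeros at the ends of columns, and use new values to keep the coding injective. The space $Y$ is a hereditary shift (see \cite{Kw}), and a mixing proximal hereditary shift over a finite alphabet appears in \cite[Example 21]{CKKK}. Part (1) is the easier half and may well be folklore.

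\medskip

In the last section we note that the one system $Y$ serves for both applications in \cite{LSY}.

\section{Preliminaries}

\subsection{A measurable system}
An ergodic system is {\em non-periodic} if its measure has no atoms. Up to isomorphism we may then assume that
\[
X \text{ is a Borel subset of } [0,1]\setminus\Q
\]
and that $T$ is a Borel automorphism of $X$. Whenever a property holds almost everywhere, we delete an invariant Borel null set so that it holds everywhere. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Section 15.A]{Kechris}. So an injective Borel map $\phi:X\to\Omega$ with $\phi\circ T=\sigma\circ\phi$ is an isomorphism onto $(\Omega,\phi_*\mu,\sigma)$.

\subsection{A topological system}
A system $(Y,S)$ is {\em (topologically) mixing} if for all non-empty open $U,V\subset Y$ we have $U\cap S^{-t}V\ne\emptyset$ for all large $t$. A point is {\em minimal} if its orbit closure has no proper non-empty closed invariant subset.

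\subsection{Symbolic dynamics}
We give $\Omega$ the product topology and put $(\sigma y)_i=y_{i+1}$. A {\em subshift} is a non-empty closed set $Y\subset\Omega$ with $\sigma Y=Y$. The {\em support} of a sequence $y$ is $\{i: y_i\neq0\}$. A {\em word} is a finite string $w$ over $[0,1]$, and it is {\em rational} if all its entries are. We write $|w|$ for its length, $0^n$ for the word of $n$ zeros, and
\[
[w]=\{y\in\Omega: y_0y_1\cdots y_{|w|-1}=w\}.
\]

\subsection{Kakutani-Rokhlin towers}
We need only the following standard fact, a weak form of Alpern's lemma \cite{Alpern}. We include its proof.

\begin{lem}\label{tower}
Let $(X,\X,\mu,T)$ be a non-periodic ergodic system and $N\ge1$. There is a Borel set $B$ such that for almost every $x$ the set $\{t\in\Z:T^tx\in B\}$ is unbounded in both directions, and its consecutive elements differ by at least $N$ and by less than $2N$. In particular $\frac1{2N}\le\mu(B)\le\frac1N$.
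\end{lem}

\begin{proof}
Take a Borel set $A$ with $0<\mu(A)<1/N$, and let
\[
R=\{x\in A: T^ix\notin A \text{ for } 1\le i<N\}.
\]
If $R$ were null, then $\bigcup_{0\le i<N}T^{-i}A$ would be invariant modulo null sets, with measure strictly between $0$ and $1$. So $\mu(R)>0$, and almost every orbit visits $R$ infinitely often in both directions, at times at least $N$ apart. Cut each gap between visits into pieces of length $N$, attaching the remainder to the last piece. That is, with $r(x)$ the first return time to $R$, take
\[
B=\{T^{jN}x: x\in R,\ j\ge0,\ (j+1)N\le r(x)\}. \qedhere
\]
\end{proof}

\section{A lemma on copying names}\label{section-copy}

Throughout the paper $N_n=10^{n^2}$. Since $m^2\ge n^2+m$ for $m>n\ge0$, we have
\begin{equation}\label{sum}
\sum_{m>n}\frac{3m^2}{N_m}\le\frac1{N_n}\sum_{m\ge1}\frac{3m^2}{10^m}=\frac{110}{243\,N_n}<\frac1{2N_n}\qquad(n\ge0).
\end{equation}

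Let $(X,\X,\mu,T)$ be a non-periodic ergodic system and let $W$ be a set of rational words. As $W$ is countable, we can assign distinct positive integers $n(w)\ge|w|$ to the words $w\in W$. Put $u_{n(w)}=w0^{n(w)-|w|}$, and $u_n=0^n$ for all other $n\ge1$. Thus $|u_n|=n$.

For each $n\ge1$ let $B_n$ be given by Lemma \ref{tower} with $N=N_n$. The {\em $n$-blocks} of a point $x$ are the integer intervals
\[
[t-n,\,t+2n)\qquad\text{with } T^tx\in B_n.
\]
For fixed $n$ they are pairwise disjoint, because $3n\le N_n$. An integer $i$ lies in an $n$-block of $x$ exactly when $T^ix$ lies in
\[
E_n=\bigcup_{-n\le j<2n}T^jB_n,\qquad\text{and}\qquad \mu(E_n)\le\frac{3n}{N_n}.
\]
By \eqref{sum} with $n=0$, we have $\sum_{n\ge1}\mu(E_n)<1/2$. So by the Borel-Cantelli lemma we may assume that, for every $x$, each integer lies in only finitely many blocks.

We define $\phi(x)\in\Omega$ by the following rule.
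\begin{quote}
{\em Start with the sequence $(T^ix)_{i\in\Z}$. At step $n=1,2,\ldots$, overwrite every $n$-block of $x$ with the word $0^nu_n0^n$.}
\end{quote}
Each coordinate is overwritten finitely often, and $\phi(x)_i$ is its final value. The map $\phi$ is Borel and $\phi\circ T=\sigma\circ\phi$. Put $\nu=\phi_*\mu$.

\begin{lem}\label{copy}
The map $\phi$ is an isomorphism from $(X,\X,\mu,T)$ onto $(\Omega,\nu,\sigma)$, and $\nu([w])>0$ for every $w\in W$.
\end{lem}

\begin{proof}
The complement of $\bigcup_nE_n$ has positive measure, so by ergodicity we may assume that every orbit meets it. Then each $\phi(x)$ has a coordinate that was never overwritten. These coordinates are exactly the irrational ones, and for any such coordinate $i$ we have $x=T^{-i}(\phi(x)_i)$. Hence $\phi$ is injective, and so it is an isomorphism.

If $x\in B_n$, then step $n$ writes $u_n$ on the coordinates $0,\ldots,n-1$. The set of $x$ for which one of these coordinates is overwritten at a later step has measure at most
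\[
n\sum_{m>n}\mu(E_m)\le\sum_{m>n}\frac{3m^2}{N_m}<\frac1{2N_n}\le\mu(B_n).
\]
Therefore $\nu([u_n])>0$ for every $n$. Finally, $[u_{n(w)}]\subset[w]$.
\end{proof}

\section{Proof of Theorem \ref{main}-(1)}

A basic open subset of $\Omega$ restricts only finitely many coordinates. Hence $(\Omega,\sigma)$ is mixing and has dense periodic points. It is not minimal, since $\zero$ is fixed.

Apply Lemma \ref{copy} with $W$ the set of all rational words. Every non-empty open subset of $\Omega$ contains a shift of $[w]$ for some $w\in W$. As $\nu$ is invariant, it has full support. \qed

\section{Proof of Theorem \ref{main}-(2)}

For $k\ge1$, a {\em $k$-chain} in $y\in\Omega$ is a non-empty finite subset of the support of $y$ whose consecutive elements differ by at most $k$. Define
\[
Y=\{y\in\Omega:\ \text{for all $k\ge1$, every $k$-chain in $y$ has fewer than $2N_k$ elements}\}.
\]
This set contains $\zero$ and is shift invariant. It is closed, because having a given finite set as a $k$-chain is an open condition on $y$. It is also {\em hereditary}: if $y\in Y$ and the support of $z\in\Omega$ lies in that of $y$, then $z\in Y$. We call a word $w$ {\em admissible} if $\cdots00w00\cdots$ belongs to $Y$.

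\begin{lem}\label{Y}
The system $(Y,\sigma)$ is mixing, and $\zero$ is its only minimal point.
\end{lem}

\begin{proof}
Let $y\in Y$ and $k\ge1$. There are $k$ consecutive zeros among $y_1,y_2,\ldots$, since otherwise $y$ would have arbitrarily large $k$-chains. So $\zero$ is in the forward orbit closure of every point, and no other point is minimal.

Let $U,V\subset Y$ be non-empty and open. By heredity there are $y\in U$ and $z\in V$ with finite supports. Let $p$ be the sum of the sizes of these supports. For large $t$ the supports of $y$ and $\sigma^{-t}z$ are more than $p$ apart, and then
\[
y^{(t)}=y+\sigma^{-t}z\in Y.
\]
Indeed, for $k\le p$ a $k$-chain in $y^{(t)}$ is a $k$-chain in $y$ or in $\sigma^{-t}z$, while for $k>p$ it has at most $p<2N_k$ elements. As $t\to\infty$ we have $y^{(t)}\to y$ and $\sigma^ty^{(t)}\to z$. Thus $y^{(t)}\in U\cap\sigma^{-t}V$ for all large $t$.
\end{proof}

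Now carry out the construction of Section \ref{section-copy} with $W$ the set of admissible rational words. Then every $u_n$ is admissible.

\begin{prop}\label{into}
For this choice of $W$, we have $\phi(X)\subset Y$.
\end{prop}

\begin{proof}
Let $C$ be a $k$-chain in $\phi(x)$. Note that $C$ cannot have elements on both sides of an interval of $k$ or more integers without meeting that interval. Let $m$ be the largest number such that $C$ meets an $m$-block of $x$, with $m=0$ if $C$ meets no block.

Suppose $m<k$. Then $C$ misses all $k$-blocks, so it lies between two consecutive ones. Their left endpoints are less than $2N_k$ apart, so $|C|<2N_k$.

Suppose $m\ge k$, and let $I$ be an $m$-block that meets $C$. No coordinate in $C$ is overwritten after step $m$. So on $C\cap I$ the sequence $\phi(x)$ agrees with the word $0^mu_m0^m$ written on $I$. In particular $C$ misses the two outer thirds of $I$. These have length $m\ge k$, so all of $C$ lies in the middle third. Hence $C$ is a translate of a $k$-chain in $\cdots00u_m00\cdots$. Since $u_m$ is admissible, $|C|<2N_k$.
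\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(2)]
By Lemma \ref{copy} and Proposition \ref{into}, $(Y,\nu,\sigma)$ is a model of the given system. In view of Lemma \ref{Y}, it remains to show that it has full support.

Let $U\subset Y$ be open and $y\in U$. Choose $r$ and $\ep>0$ such that $U$ contains every $z\in Y$ with $|z_i-y_i|<\ep$ for $|i|\le r$. For $|i|\le r$ choose a rational $w_i\in[0,1]$ with $|w_i-y_i|<\ep$, taking $w_i=0$ if $y_i=0$. By heredity, $w=w_{-r}\cdots w_r$ is admissible, so $w\in W$. Since $U\supset Y\cap\sigma^r[w]$, we get $\nu(U)\ge\nu([w])>0$.
\end{proof}

\begin{rem}
The same proofs work with $[0,1]$ replaced by the middle-thirds Cantor set, and the rationals replaced by a countable dense subset containing $0$. So both models can also be taken zero-dimensional.
\end{rem}

\section{Applications}

The two arguments below are those of \cite[Section 6]{LSY}, now applied to the one system $Y$.

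Let $M(Y)$ be the space of Borel probability measures on $Y$ with the weak$^*$ topology, and let $\sigma_M$ be the induced map. Li, Yan and Ye \cite{LYY} asked for a weakly mixing proximal system, with a fully supported invariant measure, whose induced system has dense periodic points. The first such example was given in \cite{LSY}.

\begin{thm}
The periodic points of $(M(Y),\sigma_M)$ are dense.
\end{thm}

\begin{proof}
Let $(Y,\nu,\sigma)$ be a model of the dyadic adding machine with full support. Because the support is full, the measures $g\nu$, with $g$ a probability density, are dense in $M(Y)$. View $g$ as a function on the adding machine, and let $g_r$ be its conditional expectation on the first $r$ digits. Then $g_r\to g$ in $L^1(\nu)$, and $g_r\nu$ is fixed by $\sigma_M^{2^r}$.
\end{proof}

A topological system is {\em topological K} if every finite cover by non-dense open sets has positive entropy. Proximal examples were found in \cite{HLY}, and mixing proximal ones in \cite{LSY}.

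\begin{thm}
The mixing proximal system $(Y,\sigma)$ is topological K.
\end{thm}

\begin{proof}
By \cite[Theorem 3.4]{HY}, a topological system is topological K if it has a fully supported invariant measure that makes it a measurable K-system. Theorem \ref{main}-(2), applied to a Bernoulli shift, gives such a measure on $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alpern} S. Alpern, {\em Generic properties of measure preserving homeomorphisms}, in: Ergodic Theory, Lecture Notes in Math. 729, Springer, 1979, 16--27.

\bibitem{CKKK} M. E. Can, J. Konieczny, M. Kupsa and D. Kwietniak, {\em Minimal and proximal examples of $\bar d$-stable and $\bar d$-approachable shift spaces}, arXiv:2308.13967.

\bibitem{DS} S. Donoso and S. Shao, {\em Uniformly rigid models for rigid actions}, arXiv:1508.03366.

\bibitem{HLY} W. Huang, H. Li and X. Ye, {\em Family independence for topological and measurable dynamics}, Trans. Amer. Math. Soc. 364 (2012), 5209--5242.

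\bibitem{HY} W. Huang and X. Ye, {\em A local variational relation and applications}, Israel J. Math. 151 (2006), 237--279.

\bibitem{Jewett} R. I. Jewett, {\em The prevalence of uniquely ergodic systems}, J. Math. Mech. 19 (1970), 717--729.

\bibitem{Kechris} A. S. Kechris, {\em Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Krieger} W. Krieger, {\em On unique ergodicity}, in: Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II, Univ. California Press, 1972, 327--346.

\bibitem{Kw} D. Kwietniak, {\em Topological entropy and distributional chaos in hereditary shifts with applications to spacing shifts and beta shifts}, arXiv:1111.0190.

\bibitem{Lehrer} E. Lehrer, {\em Topological mixing and uniquely ergodic systems}, Israel J. Math. 57 (1987), 239--255.

\bibitem{LYY} J. Li, K. Yan and X. Ye, {\em Recurrence properties and disjointness on the induced spaces}, arXiv:1312.2056.

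\bibitem{LSY} Z. Lian, S. Shao and X. Ye, {\em Weakly mixing proximal topological models for ergodic systems and applications}, Fund. Math. 236 (2017), 161--185; numbering as in arXiv:1407.1978.

\bibitem{Weiss89} B. Weiss, {\em Countable generators in dynamics---universal minimal models}, Contemp. Math. 94 (1989), 321--326.

\bibitem{Zucker} A. Zucker, {\em A note on minimal models for pmp actions}, Proc. Amer. Math. Soc. 148 (2020), 1161--1168.

\end{thebibliography}

\end{document}
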